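\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ddbar}{i\partial\bar{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Xr}{X^{\mathrm{reg}}}

\title{A short proof of the strict positivity of K\"ahler-Einstein currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Chiu, Hallgren, Sz\'ekelyhidi, T\^o and Tong proved that a singular K\"ahler metric with a lower Ricci bound dominates a smooth K\"ahler metric. We give a short proof, based on the Aubin-Yau theorem, the maximum principle and an integration by parts. It needs no heat kernel or Green's function estimates, no stability theorem, and no higher order estimates for the approximating metrics. It also gives an explicit constant, and requires no $L^p$ assumption on the volume form once the potential is bounded.
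\end{abstract}

\maketitle

\section{Introduction}

The singular K\"ahler-Einstein metrics of Eyssidieux-Guedj-Zeriahi~\cite{EGZ} and Berman-Boucksom-Eyssidieux-Guedj-Zeriahi~\cite{BBEGZ} are constructed as positive currents with bounded potentials. The construction does not say whether they are strictly positive near the singular set. This was settled by Chen-Chiu-Hallgren-Sz\'ekelyhidi-T\^o-Tong~\cite{CCHSTT}, and the purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{CCHSTT}}]\label{thm:KE}
Let $\omega$ be a singular K\"ahler-Einstein metric on a klt pair $(X,D)$, and let $\omega_X$ be a smooth K\"ahler metric on $X$. Then $\omega>c\,\omega_X$ for some $c>0$. That is, $\omega$ is a K\"ahler current.
\end{theorem}

This is a special case of their main theorem, in which the Einstein equation is relaxed to an inequality.

\begin{theorem}[{\cite[Theorem 1.2]{CCHSTT}}]\label{thm:general}
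Let $X$ be a compact normal K\"ahler space of dimension $n$, with a smooth K\"ahler metric $\omega_X$. Let $\omega=\omega_X+\ddbar u$ be a positive current with $u$ bounded, and assume that
\begin{enumerate}
\item there is a divisor $D$ such that $u$ is smooth on $\Xr\setminus D$;
\item $\omega^n=e^F\omega_X^n$ with $F\in L^1(\omega_X)$ and $e^F\in L^p(\omega_X)$, where $p>1$;
\item $\Ric(\omega)\geq -A(\omega+\omega_X)$ as currents on $\Xr$, where $A>0$.
\end{enumerate}
Then $\omega>C^{-1}\omega_X$, where $C$ depends only on $(X,\omega_X)$, $A$, $p$ and an upper bound for $\Vert e^F\Vert_{L^p}$.
\end{theorem}

We will obtain both theorems from the following explicit estimate. The $L^p$ hypothesis is used only afterwards, to bound $\osc u=\sup u-\inf u$.

\begin{theorem}\label{thm:explicit}
In Theorem~\ref{thm:general}, replace (2) by the weaker condition that $\omega^n=e^F\omega_X^n$ with $F\in L^1_{loc}(\Xr)$. Let $B\geq0$ be an upper bound for the bisectional curvature of $\omega_X$ on $\Xr$, and set $K=A+B+1$. Then
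\[ \omega\ \geq\ \frac{e^{-K\osc u}}{(n+1)K}\,\omega_X. \]
\end{theorem}

Before \cite{CCHSTT}, strict positivity had been proved by Guedj-Guenancia-Zeriahi~\cite{GGZ} in several cases, including smoothable varieties, and by Sz\'ekelyhidi~\cite[Theorem 16]{Sz} for metrics that admit constant scalar curvature approximations. Guo-Song~\cite[Proposition 4.1]{GS} proved a related Schwarz lemma using Green's functions, assuming that a suitable regularization exists. Guenancia-Pan-P\u{a}un~\cite[Lemma 3.3]{GPP} showed, for canonical measures on log terminal spaces, that the constant depends only on $n$, $A$, $B$ and $\osc u$. Their argument takes Theorem~\ref{thm:general} as an input, as do the recent applications in \cite{GSS,FS}.

The proof in \cite{CCHSTT} approximates $\omega$ by K\"ahler metrics $\omega_\epsilon$ on a resolution, which satisfy a lower Ricci bound up to an error that is small in $L^1$, and then applies the Chern-Lu inequality. We keep this outline, and the reason why the error is small, namely that exceptional divisors have degree zero with respect to $\omega_X$. Two substantial parts of that proof are replaced by elementary arguments.

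First, in \cite{CCHSTT} the Chern-Lu inequality is turned into a pointwise bound by means of the heat kernel estimates of Guo-Phong-Song-Sturm~\cite{GPSS}. We integrate it over a superlevel set instead. This bounds the volume of the set where the desired inequality fails for $\omega_\epsilon$ by the $L^1$ norm of the error. An inequality that fails only on sets of vanishing volume passes to weak limits, so we never need the $\omega_\epsilon$ to converge smoothly.

Second, in \cite{CCHSTT} the approximating potentials are controlled using a uniform $L^\infty$ estimate, stability and uniqueness theorems for Monge-Amp\`ere equations, and Savin's perturbation theorem. We choose the approximating equations so that $u$ itself is a subsolution. The maximum principle then gives $u_\epsilon\geq u$, and a comparison of total volumes forces $u_\epsilon\to u$.

In Section~\ref{sec:background} we list the standard results that we use and pass to a resolution. The approximation is constructed in Section~\ref{sec:approx}, and the three theorems are proved in Section~\ref{sec:proof}. We do not discuss the further results of \cite{CCHSTT} on solitons and RCD spaces.

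\section{Background}\label{sec:background}

We may assume that $X$ is connected. A smooth K\"ahler metric on $X$ is locally the restriction of a K\"ahler metric under an embedding into $\mathbb{C}^N$. In particular $\omega_X$ has bounded local potentials, and any two such metrics are uniformly equivalent. By the Gauss equation and compactness there is $B\geq 0$ such that the curvature of $\omega_X$ satisfies $R(\xi,\bar\xi,\zeta,\bar\zeta)\leq B|\xi|^2|\zeta|^2$ on $\Xr$. Hence $\Ric(\omega_X)\leq nB\omega_X$. We write $\Delta_\eta=\tr_\eta\ddbar$, and $\Ric(\Omega)=-\ddbar\log\Omega$ for a volume form $\Omega$. Condition (3) means that
\begin{equation}\label{eq:three}
\Ric(\omega_X)-\ddbar F\geq -A(\omega+\omega_X)\quad\text{on }\Xr.
\end{equation}

We use the following classical facts, in which $(Y,\omega_Y)$ is a compact K\"ahler manifold of dimension $n$.

\begin{itemize}
\item[(i)] \emph{The Aubin-Yau theorem} \cite{Aubin,Yau}. Given a K\"ahler metric $\eta$, a smooth positive volume form $\Omega$ on $Y$, and $A>0$, there is a K\"ahler metric $\eta+\ddbar v$ with $(\eta+\ddbar v)^n=e^{Av}\Omega$.

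\item[(ii)] \emph{The Chern-Lu inequality} \cite{Lu}, \cite[Proposition 7.1]{Rub}. Let $\eta,\theta$ be K\"ahler metrics on a complex manifold, and $w=\tr_\eta\theta$. If the bisectional curvature of $\theta$ is at most $B$, then
\[ \Delta_\eta\log w\geq w^{-1}\langle\Ric(\eta),\theta\rangle_\eta-Bw. \]

\item[(iii)] \emph{Compactness and Hartogs' lemma} \cite[Chapter 8]{GZ}. The $\omega_Y$-psh functions $v$ with $\sup v=0$ form a compact subset of $L^1(Y)$, and $v\mapsto\sup v$ is continuous on $\omega_Y$-psh functions for the $L^1$ topology.

\item[(iv)] \emph{The Chern-Levine-Nirenberg inequality} \cite[III.3.11]{Dem}. If $\rho$ is a fixed quasi-psh function on $Y$, then $\int_Y|\rho|\,\omega_Y\wedge\eta^{n-1}$ is uniformly bounded over K\"ahler metrics $\eta$ whose local potentials on a fixed finite cover are uniformly bounded.

\item[(v)] \emph{Bounded potentials} \cite{BT}. If $\theta$ is a smooth closed semipositive form on $Y$ and $v$ is a bounded $\theta$-psh function, then $(\theta+\ddbar v)^n$ has total mass $\int_Y\theta^n$ and does not charge proper analytic subsets.

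\item[(vi)] \emph{The Grauert-Remmert extension theorem} \cite{GR}. A psh function on the regular part of a normal complex space extends to a psh function on the whole space. In particular it is locally bounded above near the singular set.
\end{itemize}

From now on $\omega$ is as in Theorem~\ref{thm:explicit}. We set $X^\circ=\Xr\setminus D$ and normalize $u$ by $\inf_{X^\circ}u=0$, so that $\osc u=\sup u$. Constants $c,C>0$ may depend on $\omega$, but never on the parameter $\epsilon$ introduced below.

By Hironaka's theorem there is a projective resolution $\pi:Y\to X$, which is an isomorphism over $X^\circ$, such that the exceptional locus and $Z=Y\setminus\pi^{-1}(X^\circ)$ are divisors. The manifold $Y$ carries a K\"ahler metric $\omega_Y$ (see \cite[Lemma 2.2]{CMM}). We identify $X^\circ$ with $Y\setminus Z$, put $\theta=\pi^*\omega_X$, and view $u$ as a bounded $\theta$-psh function on $Y$.

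For an effective divisor $E$ on $Y$, let $s_E$ be a defining section. We measure it with a smooth Hermitian metric such that $|s_E|\leq1$, and denote the curvature form by $\Theta_E$. Thus $\ddbar\log|s_E|^2=-\Theta_E$ away from $E$. The next lemma is also the starting point in \cite{CCHSTT}.

\begin{lemma}\label{lem:volume}
There is an effective divisor $E$, supported in $Z$, such that
\[ \omega^n\geq c\,|s_E|^2\omega_Y^n\quad\text{on }X^\circ,\qquad\text{and}\qquad\int_Y\Theta_E\wedge\theta^{n-1}=0. \]
In particular $\omega$ is a K\"ahler metric on $X^\circ$.
\end{lemma}

\begin{proof}
Let $\phi$ be a bounded potential for $\omega_X$ near a point of $X$. By \eqref{eq:three}, the function $Au-F+(2A+nB)\phi$ agrees almost everywhere with a psh function on the regular part. By (vi) and compactness, $F\geq -C$ almost everywhere. Therefore $\omega^n\geq c\,\theta^n$ on $X^\circ$, where both sides are continuous.

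Locally on $Y$, the ratio $\theta^n/\omega_Y^n$ is comparable to $\sum_I|J_I|^2$, where the $J_I$ are the $n\times n$ minors of the Jacobian of $\pi$, viewed as a map to $\mathbb{C}^N$. Their common zeros lie in the exceptional divisor. By the Nullstellensatz, $\theta^n\geq c\,|s_E|^2\omega_Y^n$ if $E$ is a large multiple of that divisor. Since $X$ is normal, $\dim\pi(E)\leq n-2$, and so $\int_Y\Theta_E\wedge\theta^{n-1}=2\pi\int_E\theta^{n-1}=0$.
\end{proof}

Finally, we rescale $\omega_Y$ so that $\theta\leq\omega_Y$ and $\Theta_Z\leq\omega_Y$, and we define
\[ \rho=\log|s_Z|^2\leq0,\qquad U_\epsilon=\{\rho>-1/\epsilon\}\quad\text{for }0<\epsilon<1. \]
The open sets $U_\epsilon$ are relatively compact in $X^\circ$, and they exhaust it as $\epsilon\to0$.

\section{Approximation from above}\label{sec:approx}

In this section we construct the smooth metrics to which the Chern-Lu inequality will be applied.

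\begin{proposition}\label{prop:approx}
There are K\"ahler metrics $\omega_\epsilon=\theta+\epsilon\omega_Y+\ddbar u_\epsilon$ on $Y$, for $0<\epsilon<1$, with the following properties.
\begin{itemize}
\item[(a)] $u_\epsilon\geq u$ on $X^\circ$, and $\omega_\epsilon^n\geq\omega^n$ on $U_\epsilon$.
\item[(b)] $u_\epsilon\to u$ in $L^1(Y)$ and $\sup u_\epsilon\to\sup u$ as $\epsilon\to0$.
\item[(c)] $\Ric(\omega_\epsilon)\geq-A(\omega_\epsilon+\theta)-\gamma_\epsilon$, where $\gamma_\epsilon\geq0$ is a $(1,1)$-form with bounded measurable coefficients, and $\int_Y\gamma_\epsilon\wedge\omega_\epsilon^{n-1}\to0$ as $\epsilon\to0$.
\end{itemize}
\end{proposition}

Approximations of this type go back to \cite{EGZ}. The computation in (c) follows \cite[Proposition 3.1]{CCHSTT}, and has a precursor in Guenancia~\cite{Gue}. Regularized maxima with an added logarithmic pole are also used in \cite{GSS}, and the barrier in (a) is Tsuji's~\cite{Tsuji}. The point of our choice of volume forms is the upper bound in \eqref{eq:sub}: the slack $\epsilon\omega_Y$ in the K\"ahler class pays for making the volume form positive along $Z$.

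\begin{proof}
\emph{Construction.} On $X^\circ$ consider the volume form $\Omega=e^{-Au}\omega^n$. Condition (3) gives
\begin{equation}\label{eq:RicOmega}
\Ric(\Omega)=\Ric(\omega)+A(\omega-\theta)\geq-2A\theta.
\end{equation}
Write $\Omega=|s_E|^2e^{-G}\omega_Y^n$. Then $G$ is smooth on $X^\circ$ and bounded above by Lemma~\ref{lem:volume}, and $\ddbar G\geq-C\omega_Y$ there by \eqref{eq:RicOmega}. Hence
\[ \Omega=e^{\psi^+-\psi^-}\omega_Y^n,\qquad\text{where}\quad\psi^+=\log|s_E|^2+\epsilon\rho,\quad\psi^-=G+\epsilon\rho. \]
Both $\psi^\pm$ are smooth on $X^\circ$, satisfy $\ddbar\psi^\pm\geq-C\omega_Y$ there, and tend to $-\infty$ along $Z$.

We now truncate these two functions. Fix a smooth convex function $m$ on $\mathbb{R}$ with $m(t)=\max\{t,0\}$ for $|t|\geq1$. For $\psi=\psi^\pm$ and $L>0$, put $\psi_L=m(\psi+L)-L$. This function is constant near $Z$, so it is smooth on $Y$. Since $0\leq m'\leq1$ and $m''\geq0$, we have $\ddbar\psi_L\geq-C\omega_Y$, with $C$ independent of $L$. Moreover $\psi_L\geq\max\{\psi,-L\}$, with $\psi_L=\psi$ where $\psi\geq1-L$, and $\psi_L\leq1-L$ elsewhere.

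Choose $M$ so large that $\psi^->1-M$ on $U_\epsilon$. Then choose $L$ so large that $\psi^+>1-L$ on $U_\epsilon$ and $e^{A\sup u+1-L+M}\leq(\epsilon/2)^n$. Define a smooth positive volume form on $Y$ by
\[ \Omega_\epsilon=e^{\psi^+_L-\psi^-_M}\omega_Y^n. \]
Where $\psi^+\geq1-L$ we have $\Omega_\epsilon\leq\Omega$, and elsewhere $\Omega_\epsilon\leq e^{1-L+M}\omega_Y^n$. Thus
\begin{equation}\label{eq:sub}
\Omega_\epsilon=\Omega\quad\text{on }U_\epsilon,\qquad e^{Au}\Omega_\epsilon\leq\omega^n+(\epsilon/2)^n\omega_Y^n\quad\text{on }X^\circ.
\end{equation}
By (i), there is a K\"ahler metric $\omega_\epsilon=\theta+\epsilon\omega_Y+\ddbar u_\epsilon$ solving
\begin{equation}\label{eq:MA}
\omega_\epsilon^n=e^{Au_\epsilon}\Omega_\epsilon.
\end{equation}

\emph{Proof of (a).} Let $0<\delta<\epsilon/2$. Since $u$ is bounded, $u_\epsilon-u-\delta\rho$ attains its minimum over $X^\circ$ at some point $x$. At $x$ we have $\ddbar(u_\epsilon-u)\geq-\delta\omega_Y$, so $\omega_\epsilon\geq\omega+\frac{\epsilon}{2}\omega_Y$. By \eqref{eq:sub} and \eqref{eq:MA},
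\[ e^{Au_\epsilon}\Omega_\epsilon=\omega_\epsilon^n\geq\omega^n+(\epsilon/2)^n\omega_Y^n\geq e^{Au}\Omega_\epsilon\quad\text{at }x. \]
So $u_\epsilon(x)\geq u(x)$, and the minimum is nonnegative because $\rho\leq0$. Letting $\delta\to0$ gives $u_\epsilon\geq u$. On $U_\epsilon$ it follows that $\omega_\epsilon^n=e^{A(u_\epsilon-u)}\omega^n\geq\omega^n$.

\emph{Proof of (b).} Using the last identity, $t\leq e^t-1$, and (v), we get
\[ 0\leq A\int_{U_\epsilon}(u_\epsilon-u)\,\omega^n\leq\int_{U_\epsilon}(\omega_\epsilon^n-\omega^n)\leq\int_Y(\theta+\epsilon\omega_Y)^n-\int_{U_\epsilon}\omega^n\longrightarrow0. \]
Thus $u_\epsilon\to u$ in $L^1_{loc}(X^\circ)$. The $u_\epsilon$ are $2\omega_Y$-psh, so by (iii) the functions $u_\epsilon-\sup u_\epsilon$ are bounded in $L^1(Y)$. Hence $\sup u_\epsilon$ stays bounded as $\epsilon\to0$, and by (a) we have $0\leq u_\epsilon\leq C$ for small $\epsilon$. The convergence therefore holds in $L^1(Y)$, and $\sup u_\epsilon\to\sup u$ by (iii).

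\emph{Proof of (c).} The smooth form $\beta_\epsilon=\Theta_E+\epsilon\Theta_Z+\ddbar\psi^+_L$ vanishes on $U_\epsilon$. On all of $Y$ we have
\[ \beta_\epsilon\geq-C_1\omega_Y,\qquad\Ric(\Omega_\epsilon)+\beta_\epsilon=\Ric(\omega_Y)+\Theta_E+\epsilon\Theta_Z+\ddbar\psi^-_M\geq-C_1\omega_Y, \]
with $C_1$ independent of $\epsilon$. Set $\gamma_\epsilon=\beta_\epsilon+C_1\mathbf{1}_{Y\setminus U_\epsilon}\,\omega_Y\geq0$. Then $\Ric(\Omega_\epsilon)\geq-2A\theta-\gamma_\epsilon$: on $U_\epsilon$ this is \eqref{eq:RicOmega}, and outside $U_\epsilon$ it follows from the last display. By \eqref{eq:MA},
\[ \Ric(\omega_\epsilon)=\Ric(\Omega_\epsilon)-A(\omega_\epsilon-\theta-\epsilon\omega_Y)\geq-A(\omega_\epsilon+\theta)-\gamma_\epsilon. \]
Finally, Stokes' theorem and the inequality $\mathbf{1}_{Y\setminus U_\epsilon}\leq\epsilon|\rho|$ give
\[ \int_Y\gamma_\epsilon\wedge\omega_\epsilon^{n-1}\leq\int_Y(\Theta_E+\epsilon\Theta_Z)\wedge(\theta+\epsilon\omega_Y)^{n-1}+C_1\epsilon\int_Y|\rho|\,\omega_Y\wedge\omega_\epsilon^{n-1}. \]
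The first term is $O(\epsilon)$ by Lemma~\ref{lem:volume}. The second is $O(\epsilon)$ by (iv), since $0\leq u_\epsilon\leq C$.
\end{proof}

\section{The Chern-Lu inequality on a superlevel set}\label{sec:proof}

We can now prove the explicit estimate. The integration by parts below is the familiar truncation argument behind the weak maximum principle.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $\omega_\epsilon$ be given by Proposition~\ref{prop:approx}, and take traces, norms and Laplacians with respect to it. The function $w=\tr\,\theta\geq0$ is smooth on $Y$. With $\Lambda=(n+1)K$, set
\[ \Phi=\log w-Ku_\epsilon,\qquad S_\epsilon=\{\Phi>\log\Lambda\}. \]
We will show that the volume of $S_\epsilon$ tends to zero.

For semipositive forms we have $\langle\alpha,\theta\rangle\leq w\,\tr\,\alpha$. So (ii) and Proposition~\ref{prop:approx}(c) give, on $X^\circ$,
\[ \Delta\log w\geq-A-(A+B)w-\tr\,\gamma_\epsilon. \]
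Since $\Delta u_\epsilon\leq n-w$ and $K=A+B+1$, it follows that
\[ \Delta\Phi\geq w-A-nK-\tr\,\gamma_\epsilon. \]
On $S_\epsilon$ we have $w>\Lambda\geq A+nK+1$, because $u_\epsilon\geq0$. Therefore
\[ \Delta\Phi\geq1-\tr\,\gamma_\epsilon\quad\text{on }S_\epsilon\cap X^\circ. \]

Let $\chi:\mathbb{R}\to[0,1]$ be smooth, nondecreasing, and zero on $(-\infty,\log\Lambda]$. Then $\chi(\Phi)$ is a smooth function on $Y$ supported in $\{w\geq\Lambda\}$, and $\Phi$ is smooth near this set. As $Z$ has measure zero, integrating by parts on $Y$ gives
\[ \int_Y\chi(\Phi)\,(1-\tr\,\gamma_\epsilon)\,\omega_\epsilon^n\leq\int_Y\chi(\Phi)\,\Delta\Phi\,\omega_\epsilon^n=-\int_Y\chi'(\Phi)\,|\partial\Phi|^2\,\omega_\epsilon^n\leq0. \]
We let $\chi$ increase to the indicator function of $(\log\Lambda,\infty)$. By parts (a) and (c) of Proposition~\ref{prop:approx},
\[ \int_{S_\epsilon\cap U_\epsilon}\omega^n\leq\int_{S_\epsilon}\omega_\epsilon^n\leq n\int_Y\gamma_\epsilon\wedge\omega_\epsilon^{n-1}\longrightarrow0. \]
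Since $\omega^n$ is a positive volume form on $X^\circ$ and the $U_\epsilon$ exhaust $X^\circ$, this shows that $\mathbf{1}_{S_\epsilon}\to0$ in $L^1(Y,\omega_Y^n)$.

Outside $S_\epsilon$ we have $\theta\leq w\,\omega_\epsilon\leq\Lambda e^{Ku_\epsilon}\omega_\epsilon$. Hence, on all of $Y$,
\[ (1-\mathbf{1}_{S_\epsilon})\,\theta\leq\Lambda e^{K\sup u_\epsilon}\,\omega_\epsilon. \]
By Proposition~\ref{prop:approx}(b), we can pass to the limit in the sense of currents to get
\[ \theta\leq\Lambda e^{K\sup u}\,(\theta+\ddbar u). \]
Pushing forward to $X$ gives $\omega_X\leq(n+1)K\,e^{K\osc u}\,\omega$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:explicit}, it is enough to bound $\osc u$. We use the $L^\infty$ estimate of \cite[Theorem 2.1 and Proposition 3.1]{EGZ}, which extends that of Ko\l odziej. It states that if $\theta$ is a smooth closed semipositive form on a compact K\"ahler manifold $(Y,\omega_Y)$ with $\int_Y\theta^n>0$, and a bounded $\theta$-psh function $v$ solves $(\theta+\ddbar v)^n=f\omega_Y^n$, then $\osc v$ is bounded in terms of $Y$, $\omega_Y$, $\theta$, $p>1$ and an upper bound for $\Vert f\Vert_{L^p(\omega_Y)}$.

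Apply this on a K\"ahler resolution chosen in terms of $X$ alone, with $\theta$ the pullback of $\omega_X$ and $\omega_Y\geq\theta$. Here $f=e^F\theta^n/\omega_Y^n$, so $\Vert f\Vert_{L^p(\omega_Y)}\leq\Vert e^F\Vert_{L^p(\omega_X)}$. The resulting constant has the stated dependence, and doubling it makes the inequality strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KE}]
By definition, $\omega=\omega_0+\ddbar u$ for a smooth K\"ahler metric $\omega_0$ and a bounded function $u$, and $\omega^n=e^{-\lambda u}\mu$. Here $\lambda\in\{-1,0,1\}$, and $\mu$ is an adapted measure of the pair, which on $\Xr$ is a smooth volume form with poles along the effective divisor $D$. Thus $\log(\omega^n/\omega_0^n)\in L^1_{loc}(\Xr)$, and $\Ric(\omega)=\lambda\omega+[D]\geq-\omega$ on $\Xr$. The potential $u$ is smooth on $\Xr\setminus D$ by \cite{EGZ,BBEGZ}. So Theorem~\ref{thm:explicit} applies with $A=1$ and reference metric $\omega_0$, which is uniformly equivalent to $\omega_X$.
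\end{proof}

\end{document}
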